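\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,citecolor=red]{hyperref}
\calclayout
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Elliptic measures on chord-arc domains]{Elliptic measures on chord-arc domains: Optimal estimates and a characterization}
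\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be the elliptic kernel of a real divergence form operator in a chord-arc domain. We prove that $\log[k]_{A_\infty}\le CN$ and $\|\log k\|_{BMO}\le C(\sqrt N+N)$, where $N$ is the squared $BMO$ norm of the unit normal plus a Dahlberg--Kenig--Pipher Carleson norm of the coefficients. Both bounds have the optimal order for all $N$. Their local versions give $\log k\in VMO$ under the corresponding vanishing hypotheses. The oscillation of the coefficients may be measured in $L^1$, or in a weaker sense that allows homogenization.

The proof rests on a necessary and sufficient condition, valid for arbitrary elliptic coefficients. The number $\log[k]_{A_\infty}$ is comparable to the least Carleson norm of the error with which a function comparable to the distance to the boundary solves the adjoint equation with unit flux.
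\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article is about the oscillation of the elliptic kernel $k=d\omega/d\sigma$ of an operator $L=-\dv A\nabla$ in a domain $\Omega\subset\R^{n+1}$, $n\ge2$. The matrix $A$ is real, bounded and elliptic, and need not be symmetric. The measure $\omega$ is the elliptic measure and $\sigma$ is the surface measure on $\Gamma=\partial\Omega$. Bortz, Toro and Zhao \cite{BTZ} proved that $\log k\in VMO$ when $\Omega$ is the half space and $A$ satisfies the vanishing weak Dahlberg--Kenig--Pipher (DKP) condition. This is a Carleson condition, with vanishing trace, on the $L^2$ oscillation $\alpha_2$ of $A$ over Whitney regions. We prove a quantitative form of their theorem that is optimal, holds in every chord-arc domain, and asks less of the coefficients. We also give a condition that is both necessary and sufficient.

With suprema taken over surface balls $\Delta$ of radius at most $R$, set
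\[
J(R)=\sup_\Delta\Big(\log\fint_\Delta k\,d\sigma-\fint_\Delta\log k\,d\sigma\Big),\qquad
\|g\|_{*,R}=\sup_\Delta\fint_\Delta|g-g_\Delta|\,d\sigma .
\]
We put $J(R)=\infty$ if $\omega\not\ll\sigma$. Thus $J(\infty)=\log[k]_{A_\infty}$ and $\|g\|_{*,\infty}=\|g\|_{BMO}$. We write $\cC_R(f)$ for the Carleson norm of $f^2$ at scales up to $R$, and $\cC=\cC_\infty$ (Definition \ref{def:carl}). Our coefficient $\alpha$ measures how well solutions in a Whitney ball, together with their fluxes, approximate affine functions (Definition \ref{def:alpha}). It satisfies $\alpha\lesssim\alpha_1\le\alpha_2\le\alpha_\infty$, where $\alpha_p$ is the $L^p$ oscillation of $A$.

\begin{theorem}\label{thm:main}
Let $\Omega$ be a chord-arc domain with unbounded boundary and unit normal $\nu$. Let $A$ be $\Lambda$-elliptic and let $\omega$ have its pole at infinity. If $N=\|\nu\|_{BMO}^2+\cC(\alpha)$ is finite, then $\omega\ll\sigma$ and
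\begin{equation}\label{eq:global}
\log[k]_{A_\infty}\le CN,\qquad \|\log k\|_{BMO}\le C\big(\sqrt N+N\big).
\end{equation}
If, in addition, $\nu\in VMO$ and $\cC_R(\alpha)\to0$ as $R\to0$, then $\log k\in VMO$. More precisely,
\begin{equation}\label{eq:local}
J(r)\le C\Big(\|\nu\|_{*,CR}^2+\cC_{CR}(\alpha)+(r/R)^\eta\Big),\qquad 0<r\le R .
\end{equation}
Estimate \eqref{eq:local} also holds for a finite pole $X_0$, in which case $\Omega$ may be bounded, provided $R\le\dist(X_0,\Gamma)/C$. The constants $C,\eta>0$ depend only on $n$, $\Lambda$ and the chord-arc constants.
\end{theorem}

No smallness is assumed in Theorem \ref{thm:main}. Its bounds cannot be improved, even for smooth symmetric matrices and the strongest of the oscillation coefficients.

\begin{theorem}\label{thm:sharp}
There is $c=c(n)>0$ such that for every $N>0$ some smooth symmetric $2$-elliptic matrix on $\R^{n+1}_+$ satisfies
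\[
\cC(\alpha_\infty)\le N,\qquad \log[k]_{A_\infty}\ge cN,\qquad \|\log k\|_{BMO}\ge c\big(\sqrt N+N\big).
\]
For the Laplacian in a wedge of opening $\pi/(1-a)$, $0<a\le1/4$, one has $\|\nu\|_{BMO}\approx\|\log k\|_{BMO}\approx a$ and $\log[k]_{A_\infty}\approx a^2$.
\end{theorem}

The main tool is a variational description of $J$. If $k\equiv1$, the Green function with pole at infinity solves the adjoint equation, has unit flux through $\Gamma$, and is comparable to $\delta=\dist(\cdot,\Gamma)$. We ask for a function that has these properties approximately. A \emph{gauge} with constant $K$ is a function $D$, lying in $W^{1,2}$ of each bounded open subset of $\Omega$, such that $K^{-1}\delta\le D\le K\delta$. Its \emph{defect} at $x\in\Gamma$ and scale $r$ is
\begin{equation}\label{eq:defect}
\theta_D(x,r)=\sup_F\ r^{-n}\Big|\iint_\Omega A^T\nabla D\cdot\nabla F\,dX+\int_\Gamma F\,d\sigma\Big| .
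\end{equation}
Here $F$ runs over the Lipschitz functions with compact support in $B(x,r)$ such that $\iint_\Omega|\nabla F|^2\le r^{n-1}$, and $F|_\Gamma$ is bounded by $1$ and $r^{-1}$-Lipschitz.

\begin{theorem}\label{thm:char}
Let $\Omega$ be a uniform domain with unbounded Ahlfors regular boundary. Let $A$ be any $\Lambda$-elliptic matrix and let $\omega$ have its pole at infinity.
\begin{enumerate}
\item Every gauge $D$ satisfies $J(r)\le C\big(\cC_{CR}(\theta_D)+(r/R)^\eta\big)$ for $0<r\le R$.
\item There is a gauge $D$, with constant $K_0$, such that $\cC_R(\theta_D)\le CJ(CR)$ for all $R$.
\end{enumerate}
The constants depend only on $n$, $\Lambda$ and the geometric constants, and in (1) also on the constant of the gauge. Consequently
\[
\log[k]_{A_\infty}\approx\inf\{\cC(\theta_D):\ D\text{ is a gauge with constant }K_0\}.
\]
Moreover, $\omega\ll\sigma$ and $\|\log k\|_{*,r}\to0$ as $r\to0$ if and only if some gauge satisfies $\cC_R(\theta_D)\to0$ as $R\to0$.
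\end{theorem}

We prove Theorem \ref{thm:main} by constructing a gauge. Other choices of gauge give the following.

\begin{corollary}\label{cor:apps}
Let $0<r\le R$.
\begin{enumerate}
\item Let $\Omega=\R^{n+1}_+$ and let $\varrho$ be the $L^2$ oscillation of the last row of $A$ alone. Then $J(r)\lesssim\cC_{CR}(\varrho)+(r/R)^\eta$.
\item In the setting of Theorem \ref{thm:char}, let $A'$ be another $\Lambda$-elliptic matrix and let $J'$ be the corresponding function. Put $a(X)=\|A-A'\|_{L^\infty(B(X,\delta(X)/2))}$. Then $J(r)\lesssim J'(CR)+\cC_{CR}(a)+(r/R)^\eta$.
\end{enumerate}
\end{corollary}

Let us compare these results with earlier ones. Kenig and Pipher \cite{KP} proved the $A_\infty$ property under the DKP condition in Lipschitz domains, and Dindo\v s, Petermichl and Pipher \cite{DPP} treated small constants. For the Laplacian, David and Jerison \cite{DJ} proved the $A_\infty$ property in chord-arc domains, and Kenig and Toro \cite{KT} proved that $\log k\in VMO$ in vanishing chord-arc domains. Feneuil, Li and Mayboroda \cite{FLM} obtained the $A_\infty$ property in chord-arc domains under an $L^2$ form of the DKP condition.

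The closest predecessors of Theorem \ref{thm:main} are two sequels to \cite{BTZ}. Bortz, Egert and Saari \cite{BES} quantified the Carleson criterion for weights of Fefferman, Kenig and Pipher \cite{FKP}. In the half space, for small $N=\cC(\alpha_2)$, their result yields $\log[k]_{A_\infty}\lesssim N^{1/2}$ and $\|\log k\|_{BMO}\lesssim N^{1/4}$. They suspected that $1/2$ is the correct exponent for the $BMO$ norm of the logarithm of a weight, and we confirm this in the Appendix. David, Li and Mayboroda \cite{DLM2} showed that $\|\log k\|_{BMO}$ is small when $\cC(\alpha_2)$ is small and $\Gamma$ is a chord-arc surface with small constant. Their proof uses compactness and gives no rate.

Measuring the oscillation of $A$ through its solutions was suggested by David, Gloria, Mayboroda and Qi \cite{DGMQ}, who proved the $A_\infty$ property for certain locally periodic coefficients. The usefulness of $L^1$ oscillation is familiar from the $C^1$ estimates of Dong and Kim \cite{DK}. That the last row suffices for the $A_\infty$ property, under pointwise conditions, goes back to \cite{DFM1}; see also \cite{Fen}. Corollary \ref{cor:apps}(2) is a linear form of the perturbation theorems of \cite{FKP,Esc,MPT}. It was recently shown in \cite{LYYYZ} that the vanishing perturbation condition is not necessary for $\log k\in VMO$.

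Our proof keeps the general plan of \cite{BTZ}, which is to pass from the Green function to a Carleson criterion for weights. The iteration in Proposition \ref{prop:decay} is modelled on \cite{DLM1}, with the comparison principle replacing regularity for constant coefficients. Green functions are compared with regularized distances in \cite{FLM}. The numbers $\beta_s$ below are variants of Tolsa's coefficients \cite{Tol}, which Orponen \cite{Orp} used to study absolute continuity on the line.

Two limitations should be mentioned. The condition in Theorem \ref{thm:char} asks for the existence of a function, and is not a pointwise condition on $A$. Also, we do not address the free boundary problem of bounding $\|\nu\|_{BMO}$ in terms of $k$.

Section \ref{sec:prelim} fixes the notation. Section \ref{sec:weights} recalls the classical estimates and proves a sharp criterion for weights. Theorems \ref{thm:char} and \ref{thm:main} are proved in Sections \ref{sec:gauge} and \ref{sec:main}, respectively. Section \ref{sec:sharp} contains the proofs of Theorem \ref{thm:sharp} and Corollary \ref{cor:apps}.

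\section{Preliminaries and Notation}\label{sec:prelim}

A constant is \emph{structural} if it depends only on $n$, $\Lambda$ and the constants in Definition \ref{def:dom}. The letter $C$ and the symbols $\lesssim$, $\approx$ refer to such constants, also in expressions such as $\cC_{CR}$. We use the following notation.
\begin{itemize}
\item $\sigma=\mathcal H^n|_\Gamma$, and $B_X=B(X,\delta(X)/2)$ for $X\in\Omega$.
\item $\Delta(x,r)=B(x,r)\cap\Gamma$ and $T(x,r)=B(x,r)\cap\Omega$ for $x\in\Gamma$.
\item $g_E=\fint_Eg\,d\sigma$, and $\mu(f)=\int f\,d\mu$ for a measure $\mu$.
\item $\cL_s(x,r)$, $0<s\le1$, is the set of functions $f$ on $\Gamma$ that vanish off $\Delta(x,r)$ and satisfy $|f|\le1$ and $|f(y)-f(z)|\le(|y-z|/r)^s$.
\end{itemize}

\begin{definition}[Domains]\label{def:dom}
Below, $x\in\Gamma$ and $0<r<\diam\Gamma$ are arbitrary. The set $\Gamma$ is \emph{Ahlfors regular} if $\sigma(\Delta(x,r))\approx r^n$. The domain $\Omega$ is \emph{uniform} if it satisfies the Harnack chain condition of \cite{JK} and $T(x,r)$ contains a corkscrew ball $B(X_{x,r},cr)$. It is a \emph{chord-arc domain} if it is uniform, $\Gamma$ is Ahlfors regular, and $B(x,r)\setminus\overline\Omega$ also contains a ball of radius $cr$. In that case the measure theoretic inner unit normal $\nu$ exists $\sigma$-a.e., and the Gauss--Green formula $\nabla 1_\Omega=\nu\sigma$ holds.
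\end{definition}

From now on $\Omega$ is uniform and $\Gamma$ is Ahlfors regular.

\begin{definition}[Operators and elliptic measure]
A real matrix function $A$ is \emph{$\Lambda$-elliptic} if $|A|\le\Lambda$ and $A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2$. We denote by $\mathfrak A(\Lambda)$ the set of constant $\Lambda$-elliptic matrices, and put $L^T=-\dv A^T\nabla$. If $\Gamma$ is unbounded, there is a positive solution $U$ of $L^TU=0$ in $\Omega$ that vanishes on $\Gamma$. It is unique up to a constant factor, and is called the Green function with pole at infinity. The elliptic measure $\omega$ with pole at infinity is defined by the Riesz formula
\begin{equation}\label{eq:riesz}
\iint_\Omega A^T\nabla U\cdot\nabla F\,dX=-\int_\Gamma F\,d\omega
\end{equation}
for compactly supported Lipschitz functions $F$.
\end{definition}

\begin{remark}\label{rem:pole}
We write the proofs for the pole at infinity. An estimate at scales up to $R$ uses $A$, $U$ and $D$ only in the layer $\{\delta<CR\}$. For a finite pole $X_0$ and $R\le\delta(X_0)/C$, the function $U=G_L(X_0,\cdot)$ and the measure $\omega=\omega^{X_0}$ satisfy \eqref{eq:riesz} and Lemma \ref{lem:classical} in that layer, with structural constants. The same proofs therefore cover finite poles and bounded domains.
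\end{remark}

Let $\Phi(t)=e^t-1-t$. If $\omega\ll\sigma$, then
\begin{equation}\label{eq:entropy}
\sigma(E)\big(\log k_E-(\log k)_E\big)=\min_{c\in\R}\int_E\Phi(\log k-c)\,d\sigma .
\end{equation}
In particular, the left side increases with $E$. Since $\Phi(t)\gtrsim\min(t^2,|t|)$, we have
\begin{equation}\label{eq:JtoBMO}
\|\log k\|_{*,R}\lesssim J(R)^{1/2}+J(R).
\end{equation}
Conversely, \eqref{eq:entropy} and the John--Nirenberg inequality give
\begin{equation}\label{eq:JN}
J(R)\lesssim\|\log k\|_{*,CR}^2\quad\text{if the right side is small enough.}
\end{equation}

Fix a Whitney decomposition of $\Omega$ into dyadic cubes $W$ of side $\ell(W)\approx\dist(W,\Gamma)$. Let $\lambda W$ denote the open concentric dilate, and write $W\sim W'$ if $2W$ meets $2W'$. We take the cubes so small that
\[
W^*:=\bigcup_{W'\sim W}4W'\subset B(X,\delta(X)/4)\quad\text{for all }X\in W .
\]
Let $\chi_W\in C_c^\infty(2W)$ be a nonnegative partition of unity on $\Omega$ with $|\nabla\chi_W|\lesssim\ell(W)^{-1}$.

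\begin{definition}[Carleson norms]\label{def:carl}
Let $f$ be a function on $\Omega$, a function on $\Gamma\times(0,\infty)$, or a sequence indexed by the Whitney cubes. Then $\cC_R(f)$ is the supremum over $x\in\Gamma$ and $r\le R$ of $r^{-n}$ times, respectively,
\[
\iint_{T(x,r)}f^2\,\frac{dX}{\delta},\qquad
\int_{\Delta(x,r)}\int_0^rf(y,s)^2\,\frac{ds}s\,d\sigma(y),\qquad
\sum_{W\subset B(x,r)}f_W^2\,\ell(W)^n .
\]
\end{definition}

The defect $\theta_D$, and the functions $\beta_s$ and $\eps$ defined later, satisfy $f(y,s)\lesssim f(x,r)$ when $B(y,s)\subset B(x,r)$ and $r\lesssim s$. Hence $f(x,r)^2\lesssim\cC_{Cr}(f)$, and Carleson sums of their values over nets or Whitney cubes are bounded by the corresponding integrals. We use this without comment.

\begin{definition}[Oscillation coefficients]\label{def:alpha}
For $1\le p\le\infty$ let $\alpha_p(X)=\inf_{A_0\in\mathfrak A(\Lambda)}(\fint_{B_X}|A-A_0|^p)^{1/p}$. Let
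\[
\alpha(X)=\inf_{A_0\in\mathfrak A(\Lambda)}\ \sup_{|\xi|=1}\ \inf_u\bigg\{\fint_{B_X}\frac{|u(Y)-\xi\cdot Y|}{\delta(X)}\,dY+\sup_G\Big|\fint_{B_X}(A^T\nabla u-A_0^T\xi)\cdot G\Big|\bigg\}.
\]
Here $u\in W^{1,2}_{loc}(B_X)$ runs over the solutions of $L^Tu=0$, and $G$ runs over the vector fields in $C_c^\infty(B_X)$ with $|\nabla G|\le1/\delta(X)$.
\end{definition}

By interior compactness of solutions, the infima are attained and $\alpha$ is lower semicontinuous. In the half space, a covering argument shows that $\cC_R(\alpha_2)$ is bounded by the Carleson norm used in \cite{BTZ} at scales up to $CR$. The next lemma therefore shows that Theorem \ref{thm:main} contains the main theorem of \cite{BTZ}.

\begin{lemma}
We have $\alpha\lesssim\alpha_1$.
\end{lemma}

\begin{proof}
Rescale so that $B_X$ is a unit ball. Let $A_0$ be the average of $A$ on it, and put $a=\|A-A_0\|_1\lesssim\alpha_1(X)$. Let $u=\xi\cdot Y+w$ be the solution with $w\in W^{1,2}_0(B_X)$. The energy estimate gives $\|\nabla w\|_2\lesssim\|A-A_0\|_2\lesssim a^{1/2}$. Thus $g=(A-A_0)^T\nabla u$ satisfies $\|g\|_1\lesssim a$, and
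\[
A^T\nabla u-A_0^T\xi=g+A_0^T\nabla w .
\]
Let $z\in W_0^{1,2}(B_X)$ solve $-\dv A_0\nabla z=\operatorname{sgn}w$. Then $\|\nabla z\|_\infty\lesssim1$, and
\[
\|w\|_1=\iint A_0^T\nabla w\cdot\nabla z=-\iint g\cdot\nabla z\lesssim a .
\]
Finally, $|\iint(g+A_0^T\nabla w)\cdot G|=|\iint g\cdot G-w\dv(A_0G)|\lesssim a$.
\end{proof}

\begin{remark}
Each weakening is strict, as two examples in $\R^{n+1}_+$ show. Let $A=(1+1_E)I$, where $E$ fills a proportion $1/j$ of each Whitney cube of side $2^{-j}$, $j\ge2$. Then $\cC_R(\alpha_1)\to0$, but $\cC_R(\alpha_2)=\infty$. Next let $A=\operatorname{diag}(1,\dots,1,b(t))$, with $1/b=1+\frac12\cos(1/t)$ for $t<1$ and $b=1$ otherwise. Then $\alpha_1\approx1$ near the boundary, while the solutions $\xi'\cdot x+\xi_{n+1}\int_0^tb^{-1}$ show that $\alpha\lesssim t$.
\end{remark}

Given numbers $e_W\ge0$ and a large structural constant $C_0$, define
\begin{equation}\label{eq:gamma}
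\gamma(x,r)^2=r^{-n-1}\sum_{W\subset B(x,C_0r)}e_W^2|W| .
\end{equation}
Let $\mathcal W(x,r)$ be the family of cubes $W$ such that $2W$ meets $B(x,2r)$. The following lemma is a discrete form of the Hardy-type estimate in \cite{DLM1}.

\begin{lemma}\label{lem:hardy}
We have $\cC_R(\gamma)\lesssim\cC_{CR}(e)$. If vectors $v_W$ satisfy $|v_W-v_{W'}|\le e_W$ whenever $W\sim W'$, and if $X_{x,r}\in W_0$, then
\[
\sum_{W\in\mathcal W(x,r)}|W|\,|v_W-v_{W_0}|^2\lesssim\gamma(x,r)^2r^{n+1}.
\]
\end{lemma}

\begin{proof}
The integral of $s^{-n-1}1_{\{W\subset B(y,C_0s)\}}$ against $d\sigma(y)\,ds/s$ is at most $C/\ell(W)$. Fubini's theorem then gives the first claim.

By uniformity, each $W\in\mathcal W(x,r)$ is joined to $W_0$ by a chain of distinct, successively neighboring cubes $W'\subset B(x,C_0r)$ with $W\subset CW'$. Such a chain has boundedly many cubes of each size. By the Cauchy--Schwarz inequality,
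\[
|v_W-v_{W_0}|^2\lesssim\sum_{W'}e_{W'}^2\,(\ell(W')/\ell(W))^{1/2},
\]
where the sum is over the chain. By Ahlfors regularity, $\sum_{W\subset CW'}|W|(\ell(W')/\ell(W))^{1/2}\lesssim|W'|$. Summing over $W$ proves the second claim.
\end{proof}

\section{Classical estimates and a sharp criterion for weights}\label{sec:weights}

The following facts go back to \cite{CFMS,JK}; see \cite{DFM2} for the present generality.

\begin{lemma}\label{lem:classical}
There are structural constants $M\ge2$ and $\eta_0>0$ such that the following hold for $x\in\Gamma$ and $r>0$.
\begin{enumerate}
\item If $L^Tv=0$ in $T(x,r)$ and $v$ vanishes on $\Delta(x,r)$, then
\[
\sup_{T(x,r/2)}v^2+r^{1-n}\iint_{T(x,r/2)}|\nabla v|^2\lesssim r^{-n-1}\iint_{T(x,r)}v^2 .
\]
\item The measure $\omega$ is doubling, and $\sup_{T(x,r)}U\approx U(X_{x,r})\approx r^{1-n}\omega(\Delta(x,r))$.
\item If $L^Tv=0$ in $T(x,Mr)$ and $v$ vanishes on $\Delta(x,Mr)$, then
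\[
\osc_{T(x,s)}\frac vU\lesssim\Big(\frac sr\Big)^{\eta_0}\frac{\sup_{T(x,Mr)}|v|}{U(X_{x,r})},\qquad 0<s\le r .
\]
If also $v\ge0$, then $v/U\approx(v/U)(X_{x,r})$ in $T(x,r)$.
\end{enumerate}
\end{lemma}

The oscillation estimate is usually stated for $v\ge0$. The general case follows by splitting the boundary values of $v$ into positive and negative parts.

We measure the weak oscillation of $\omega$ and, in a chord-arc domain, that of $\nu$ by
\begin{align*}
\beta_s(x,r)&=\inf_{c\ge0}\ \sup_{f\in\cL_s(x,r)}r^{-n}|c\,\omega(f)-\sigma(f)|,\\
\eps(x,r)&=\inf_{c\in\R^{n+1}}\ \sup_{f\in\cL_1(x,r)}r^{-n}\Big|\int f(\nu-c)\,d\sigma\Big| .
\end{align*}
Both are bounded by a structural constant. A \emph{bump at $(x,r)$} is a function $\phi\ge0$ in $C\cL_1(x,r)$ that is at least $1/C$ on some surface ball of radius $r/C$. The standard example is $\phi_{x,r}(y)=(1-|y-x|/r)_+$. For a bump, put $m_\phi=\omega(\phi)/\sigma(\phi)$ and $\nu_\phi=\sigma(\phi\nu)/\sigma(\phi)$. These averages are almost optimal in the definitions above:
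\begin{equation}\label{eq:bump}
\Big|\frac{\omega(f)}{m_\phi}-\sigma(f)\Big|\lesssim\beta_s(x,r)r^n,\qquad
\Big|\int f(\nu-\nu_\phi)\,d\sigma\Big|\lesssim\eps(x,r)r^n,
\end{equation}
for $f\in\cL_s(x,r)$ and $f\in\cL_1(x,r)$, respectively. Indeed, testing with $\phi$ shows that an optimal $c$ satisfies $|cm_\phi-1|\lesssim\beta_s(x,r)$, and doubling gives $|\omega(f)|\lesssim m_\phi r^n$. The second estimate is similar. In particular, two bumps $\phi,\phi'$ at $(x,r)$ satisfy $|\log(m_\phi/m_{\phi'})|\lesssim\beta_s(x,r)$ and $|\nu_\phi-\nu_{\phi'}|\lesssim\eps(x,r)$.

The next proposition uses no property of $\omega$ other than doubling.

\begin{proposition}\label{prop:weights}
For all $R>0$,
\[
\textup{(i)}\ \ J(R)\lesssim\cC_{CR}(\beta_1),\qquad
\textup{(ii)}\ \ \cC_R(\beta_{1/2})\lesssim J(CR),\qquad
\textup{(iii)}\ \ \cC_R(\eps)\lesssim\|\nu\|^2_{*,CR}.
\]
\end{proposition}

\begin{proof}[Proof of (i)]
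Assume that $N=\cC_{CR}(\beta_1)$ is finite. For $j\in\Z$ let $\cN_j$ be a maximal $2^{-j}$-separated subset of $\Gamma$; we regard these as disjoint index sets. Let $\{\phi_p\}_{p\in\cN_j}$ be a partition of unity on $\Gamma$ in which $\phi_p$ is a bump at $(p,2^{1-j})$. Put
\[
m_p=m_{\phi_p},\qquad b_p=\beta_1(p,10\cdot2^{-j}),\qquad h_j=\sum_{p\in\cN_j}\phi_p\log m_p .
\]
We first show that $h_{j+1}-h_j$ is a sum of localized functions whose means are quadratically small. For $p\in\cN_j$ and $q\in\cN_{j+1}$ let
\[
\pi_{pq}=\sigma(\phi_p\phi_q),\qquad
s_{pq}=\frac{\omega(\phi_p\phi_q)}{m_p}-\pi_{pq},\qquad
t_{pq}=\frac{\omega(\phi_p\phi_q)}{m_q}-\pi_{pq},\qquad
\lambda_{pq}=\frac{m_q}{m_p}.
\]
Then
\[
\sum_qs_{pq}=0,\qquad\sum_pt_{pq}=0,\qquad s_{pq}-t_{pq}=(\pi_{pq}+t_{pq})(\lambda_{pq}-1).
\]
If $\phi_p\phi_q\not\equiv0$, then \eqref{eq:bump} gives $|t_{pq}|\lesssim b_p2^{-jn}$ and $|\log\lambda_{pq}|\lesssim b_p$. Define
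\[
\psi_p=\sum_{q\in\cN_{j+1}}\Big(\phi_p\phi_q\log\lambda_{pq}+t_{pq}\frac{\phi_q}{\sigma(\phi_q)}\Big).
\]
Then $h_{j+1}-h_j=\sum_{p\in\cN_j}\psi_p$ and $\psi_p\in Cb_p\cL_1(p,10\cdot2^{-j})$. Moreover,
\begin{align*}
\sigma(\psi_p)&=\sum_q\big(\pi_{pq}\log\lambda_{pq}+t_{pq}-s_{pq}\big)\\
&=\sum_q\Big(\pi_{pq}(\log\lambda_{pq}-\lambda_{pq}+1)-t_{pq}(\lambda_{pq}-1)\Big)=O(b_p^22^{-jn}).
\end{align*}
Write $\psi_p=a_p+g_p$, where $g_p=\phi_p\,\sigma(\psi_p)/\sigma(\phi_p)$. Then $\|g_p\|_1\lesssim b_p^22^{-jn}$, while $a_p\in Cb_p\cL_1(p,10\cdot2^{-j})$ has mean zero. For $p\in\cN_j$ and $q\in\cN_i$ with $i\ge j$, it follows that $|\sigma(a_pa_q)|\lesssim b_pb_q2^{j-i}2^{-in}$. This integral vanishes unless $|p-q|\lesssim2^{-j}$. Using $b_pb_q\le b_p^2+b_q^2$, we obtain for any finite set of indices
\[
\Big\|\sum a_p\Big\|_2^2+\Big\|\sum g_p\Big\|_1\lesssim\sum b_p^2\,\sigma(\phi_p).
\]

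Fix $\Delta=\Delta(x,r)$ with $r\lesssim R$, and choose $j_0$ with $2^{-j_0}\approx r$. The sum of $b_p^2\sigma(\phi_p)$ over those $p\in\bigcup_{j\ge j_0}\cN_j$ that contribute on $\Delta$ is at most $CNr^n$. Hence $h_j$ converges in $L^1(\Delta)$. By Lebesgue's differentiation theorem the limit is $\log k$, where for now $k$ is the density of the absolutely continuous part of $\omega$. Thus
\[
\fint_\Delta|\log k-h_{j_0}|\,d\sigma\lesssim\sqrt N+N .
\]
On $\Delta$ we have $\osc h_{j_0}\lesssim\beta_1(x,Cr)\lesssim\sqrt N$ and $|h_{j_0}-\log(\omega(\Delta)/\sigma(\Delta))|\lesssim1$. Therefore
\begin{equation}\label{eq:two}
\fint_\Delta|\log k-(\log k)_\Delta|\,d\sigma\lesssim\sqrt N+N,\qquad
\log\frac{\omega(\Delta)}{\sigma(\Delta)}-(\log k)_\Delta\lesssim1+N .
\end{equation}
By Jensen's inequality, the second bound gives $\omega(\Delta)\le e^{C(1+N)}\int_\Delta k\,d\sigma$. A covering argument then shows that $\omega\ll\sigma$. If $N$ is small, (i) follows from the first bound in \eqref{eq:two} and \eqref{eq:JN}. Otherwise it follows from the second.
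\end{proof}

\begin{proof}[Proof of (ii) and (iii)]
By \cite[Theorem 4.1]{HK}, there are $\kappa\in(0,1)$ and boundedly many systems of dyadic cubes on $\Gamma$ with the following properties. A cube $Q$ of generation $j$ has diameter at most $C\ell(Q)$, where $\ell(Q)=\kappa^j$, and contains a surface ball of radius $\ell(Q)/C$. Every $\Delta(y,s)$ lies in a cube of one of the systems with $\ell(Q)\approx s$.

Assume that $J(CR)<\infty$. Let $d_P=\max|\log(k_{P'}/k_P)|$, the maximum being over the children $P'$ of $P$. By doubling, $d_P\lesssim1$, and so
\[
d_P^2\,\sigma(P)\approx\sum_{P'}\sigma(P')\,\Phi\Big(\log\frac{k_{P'}}{k_P}\Big)=\sigma(P)\log k_P-\sum_{P'}\sigma(P')\log k_{P'} .
\]
This telescopes, as in \cite{Buc,FKP}. Jensen's inequality and \eqref{eq:entropy} give
\begin{equation}\label{eq:buckley}
\sum_{P\subset Q}d_P^2\,\sigma(P)\lesssim J(C\ell(Q))\,\sigma(Q).
\end{equation}
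Let $\Delta(y,s)\subset Q$ with $\ell(Q)\approx s$, and let $f\in\cL_{1/2}(y,s)$. Denote by $f_i$ and $k_i$ the conditional expectations of $f$ and $k$ on the $i$th generation below $Q$. Then
\[
\int_Qf\Big(\frac k{k_Q}-1\Big)d\sigma=\sum_{i\ge1}\int_Q(f_i-f_{i-1})\Big(\frac{k_i}{k_Q}-1\Big)d\sigma,\qquad|f_i-f_{i-1}|\lesssim\kappa^{i/2}.
\]
The function $k_i/k_Q-1$ has mean zero on $Q$, and $(1-\lambda)_+\le|\log\lambda|$. Hence
\[
\int_Q\Big|\frac{k_i}{k_Q}-1\Big|\,d\sigma\le2\int_Q\Big|\log\frac{k_i}{k_Q}\Big|\,d\sigma\le2\sum_{P\subset Q,\ \ell(P)>\kappa^i\ell(Q)}d_P\,\sigma(P).
\]
Summing in $i$ and applying the Cauchy--Schwarz inequality, we find
\[
\beta_{1/2}(y,s)^2\,\sigma(Q)\lesssim\sum_{P\subset Q}\Big(\frac{\ell(P)}{\ell(Q)}\Big)^{1/2}d_P^2\,\sigma(P).
\]
The pairs $(y,s)$ associated with a given $Q$ form a set of $d\sigma\,ds/s$ measure at most $C\sigma(Q)$. Summing over $Q$ and using \eqref{eq:buckley} proves (ii).

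For (iii), repeat the argument with $\nu-\nu_Q$ in place of $k/k_Q-1$ and with $d_P=\max|\nu_{P'}-\nu_P|$. Logarithms are not needed. The substitute for \eqref{eq:buckley} comes from orthogonality and the John--Nirenberg inequality:
\[
\sum_{P\subset Q}d_P^2\,\sigma(P)\lesssim\int_Q|\nu-\nu_Q|^2\,d\sigma\lesssim\|\nu\|_{*,C\ell(Q)}^2\,\sigma(Q).\qedhere
\]
\end{proof}

\section{Local quantitative estimates and proof of Theorem \ref{thm:char}}\label{sec:gauge}

\subsection{A gauge controls the elliptic measure}
Part (1) of Theorem \ref{thm:char} follows from Proposition \ref{prop:weights}(i) and the next result. In this subsection constants may also depend on $K$.

\begin{proposition}\label{prop:decay}
If $D$ is a gauge with constant $K$, then $\cC_r(\beta_1)\lesssim\cC_{CR}(\theta_D)+(r/R)^\eta$ for $0<r\le R$.
\end{proposition}

\begin{proof}
Define the excess
\[
E(x,r)=\min_{c\ge0}\Big(r^{-n-3}\iint_{T(x,r)}|D-cU|^2\Big)^{1/2}.
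\]
Taking $c=0$ shows that $E\lesssim1$. Fix $(x,r)$, let $c$ be the minimizer, and abbreviate $E=E(x,r)$ and $\theta=\theta_D(x,r)$.

Let $w\in W_0^{1,2}(T(x,r))$ solve $L^Tw=L^TD$. By \eqref{eq:defect} and Poincar\'e's inequality,
\begin{equation}\label{eq:w}
\|\nabla w\|_2+r^{-1}\|w\|_2\lesssim\theta\,r^{(n+1)/2}.
\end{equation}
The function $u=D-w$ solves $L^Tu=0$ in $T(x,r)$ and vanishes on $\Delta(x,r)$. It is nonnegative by the maximum principle. Lemma \ref{lem:classical}(1), applied to $v=u-cU$, gives
\begin{equation}\label{eq:v}
\sup_{T(x,r/2)}|v|\lesssim(E+\theta)r,\qquad\iint_{T(x,r/2)}|\nabla v|^2\lesssim(E+\theta)^2r^{n+1}.
\end{equation}

\emph{Step 1: the excess controls $\beta_1$.} Extend $f\in\cL_1(x,r/4)$ to a $C/r$-Lipschitz function $F$ supported in $B(x,r/2)$. By \eqref{eq:riesz},
\[
c\,\omega(f)-\sigma(f)=\iint A^T\nabla(v+w)\cdot\nabla F-\Big(\iint A^T\nabla D\cdot\nabla F+\sigma(f)\Big).
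\]
Hence \eqref{eq:w} and \eqref{eq:v} give
\begin{equation}\label{eq:betaE}
\beta_1(x,r/4)\lesssim E(x,r)+\theta_D(x,r).
\end{equation}

\emph{Step 2: the excess decays.} We claim that for a suitable $\tau\in(0,1/(2M))$,
\begin{equation}\label{eq:decay}
E(x,\tau r)\le\tfrac12E(x,r)+C\theta_D(x,r).
\end{equation}
Let $\rho=r/(2M)$. Suppose first that $\theta\le\theta_0(\tau)$, where $\theta_0(\tau)$ is small. For $s=\rho$ and $s=\tau r$, the average of $D$ over the ball $B(X_{x,s},cs/2)$ from Definition \ref{def:dom} is comparable to $s$. By \eqref{eq:w}, the average of $|w|$ there is at most $C\tau^{-(n+1)/2}\theta r$. Harnack's inequality therefore gives $u(X_{x,s})\approx s$. Comparing $u$ with $U$ by Lemma \ref{lem:classical}(3), we get
\[
U(X_{x,\tau r})\approx\tau\,U(X_{x,\rho}),
\]
with constants independent of $\tau$. Put $c'=(u/U)(X_{x,\tau r})\ge0$. Since $u/U=c+v/U$, Lemma \ref{lem:classical}(2),(3) and \eqref{eq:v} show that in $T(x,\tau r)$
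\[
|u-c'U|\lesssim U(X_{x,\tau r})\,\tau^{\eta_0}\frac{(E+\theta)r}{U(X_{x,\rho})}\lesssim\tau^{\eta_0}(E+\theta)\,\tau r .
\]
Thus $E(x,\tau r)\le C\tau^{\eta_0}(E+\theta)+C\tau^{-(n+3)/2}\theta$. We fix $\tau$ so that $C\tau^{\eta_0}\le1/2$. This proves \eqref{eq:decay} when $\theta\le\theta_0(\tau)$. Otherwise \eqref{eq:decay} is trivial, because $E(x,\tau r)\lesssim1$.

\emph{Step 3: summation.} Define $\eta$ by $\tau^{\eta/2}=1/2$. Iterating \eqref{eq:decay} and using \eqref{eq:betaE}, we get for $s\le R$
\[
\beta_1(y,s)^2\lesssim(s/R)^\eta+\sum_{i\ge0,\ \tau^{-i}s\le R}2^{-i}\,\theta_D(y,4\tau^{-i}s)^2 .
\]
Integrate over $\Delta(x,r)\times(0,r)$ against $r^{-n}d\sigma\,ds/s$, where $r\le R$. In the $i$th term, the range $4\tau^{-i}s\le r$ contributes at most $C2^{-i}\cC_R(\theta_D)$. The remaining range has logarithmic length $O(1+i)$, and on it $\theta_D^2\lesssim\cC_{CR}(\theta_D)$. The proposition follows because $\sum(1+i)2^{-i}<\infty$.
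\end{proof}

\subsection{Gluing local solutions}
Call a Lipschitz function $F$ \emph{regular at $(x,r)$} if it is supported in $B(x,2r)$, is smooth in $\Omega$, and satisfies $|F|+r|\nabla F|\le1$ everywhere and $r\delta|\nabla^2F|\le1$ in $\Omega$. Let $\theta'_D(x,r)$ be the supremum in \eqref{eq:defect}, taken instead over the regular functions.

\begin{lemma}\label{lem:glue}
For each $W$ let $u_W$ solve $L^Tu_W=0$ in $W^*$, with $u_W\approx\ell(W)$ there. Suppose that
\begin{equation}\label{eq:match}
\fint_{4W}|u_W-u_{W'}|\le e_W\,\ell(W)\quad\text{whenever }W\sim W' .
\end{equation}
Then $D=\sum\chi_Wu_W$ is a gauge with a structural constant, and
\begin{equation}\label{eq:glue}
\fint_{2W}|\nabla D|^2\lesssim1,\qquad\fint_{2W}|\nabla(D-u_W)|^2\lesssim e_W^2 .
\end{equation}
Moreover $\theta_D\lesssim\gamma+\theta_D'$, with $\gamma$ as in \eqref{eq:gamma}.
\end{lemma}

\begin{proof}
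Clearly $D\approx\delta$. On $2W$ we have $D-u_W=\sum_{W'\sim W}\chi_{W'}(u_{W'}-u_W)$, and $u_{W'}-u_W$ is a solution in $4W$. The interior estimates of Moser and Caccioppoli now give \eqref{eq:glue}.

Let $F$ be admissible in \eqref{eq:defect}. Let $F_1$ be the Whitney extension of $F|_\Gamma$ \cite[Chapter VI]{Ste}, multiplied by a smooth cutoff that equals $1$ on $B(x,r)$ and is supported in $B(x,2r)$. Then $F_1/C$ is regular at $(x,r)$. The function $F_0=F-F_1$ vanishes on $\Gamma$, and $\iint_\Omega|\nabla F_0|^2\lesssim r^{n-1}$. Since each $u_W$ is a solution,
\begin{align*}
\Big|\iint A^T\nabla D\cdot\nabla F_0\Big|&=\Big|\sum_{W\in\mathcal W(x,r)}\iint A^T\nabla(D-u_W)\cdot\nabla(\chi_WF_0)\Big|\\
&\lesssim\gamma(x,r)\,r^{(n+1)/2}\Big(\iint_\Omega|\nabla F_0|^2+\frac{F_0^2}{\delta^2}\Big)^{1/2}\lesssim\gamma(x,r)\,r^n .
\end{align*}
The last step uses Hardy's inequality $\|F_0/\delta\|_2\lesssim\|\nabla F_0\|_2$, which holds because $\Gamma$ is Ahlfors regular of dimension $n$ \cite{Lew}.
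\end{proof}

\subsection{The elliptic measure provides a gauge}

\begin{proof}[Proof of Theorem \ref{thm:char}(2)]
Let $x_W\in\Gamma$ be a point nearest to $W$. Put $\phi_W=\phi_{x_W,\ell(W)}$, $m_W=m_{\phi_W}$ and $u_W=U/m_W$. By Lemma \ref{lem:classical}(2) and Harnack's inequality, $u_W\approx\ell(W)$ in $W^*$. By \eqref{eq:bump}, condition \eqref{eq:match} holds with $e_W=C\beta_{1/2}(x_W,C\ell(W))$. Let $D$ be the gauge given by Lemma \ref{lem:glue}.

Let $F$ be regular at $(x,r)$. Put $m=m_{\phi_{x,r}}$ and $\beta=\beta_{1/2}(x,Cr)$. By \eqref{eq:riesz},
\[
\iint A^T\nabla D\cdot\nabla F+\sigma(F)=\iint A^T\nabla\Big(D-\frac Um\Big)\cdot\nabla F-\Big(\frac{\omega(F)}m-\sigma(F)\Big).
\]
The last term is $O(\beta r^n)$ by \eqref{eq:bump}. Since $U/m=(m_W/m)u_W$, estimate \eqref{eq:glue} bounds the integral on the right by
\[
\frac Cr\sum_{W\in\mathcal W(x,r)}|W|\Big(e_W+\Big|\frac{m_W}m-1\Big|\Big).
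\]
The terms $e_W$ contribute at most $C\gamma(x,r)r^n$. For the others, fix a side length $\ell\lesssim r$. The functions $\phi_W$ with $\ell(W)=\ell$ have bounded overlap. Any sum $f=\sum\pm\phi_W$ over such cubes in $\mathcal W(x,r)$ therefore lies in $C(r/\ell)^{1/2}\cL_{1/2}(x,Cr)$. With a suitable choice of signs,
\[
\sum_{\ell(W)=\ell}|W|\Big|\frac{m_W}m-1\Big|\approx\ell\Big(\frac{\omega(f)}m-\sigma(f)\Big)\lesssim(\ell r)^{1/2}\beta\,r^n .
\]
Summing over $\ell$ gives $\theta_D'(x,r)\lesssim\gamma(x,r)+\beta$. Lemmas \ref{lem:glue} and \ref{lem:hardy} and Proposition \ref{prop:weights}(ii) now yield $\cC_R(\theta_D)\lesssim\cC_{CR}(\beta_{1/2})\lesssim J(CR)$.
\end{proof}

The formula for $\log[k]_{A_\infty}$ in Theorem \ref{thm:char} follows by letting $R\to\infty$. The last assertion follows from (1), (2), \eqref{eq:JtoBMO} and \eqref{eq:JN}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

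Now $\Omega$ is a chord-arc domain. We attach an affine function to each Whitney cube near which $\Gamma$ is flat, and then correct these functions to solutions. Compactness is used only to select the flat cubes. The errors between neighboring cubes are estimated linearly.

\begin{lemma}\label{lem:flat}
There is a structural $\eps_0>0$ with the following property. If $\eps(x,200r)\le\eps_0$, then $\bar\nu=\nu_{\phi_{x,r}}$ satisfies $|\bar\nu|\ge\eps_0$. Moreover, with $h(Y)=(Y-x)\cdot\bar\nu/|\bar\nu|$, the points of $B(x,100r)$ with $h>r/100$ lie in $\Omega$, and those with $h<-r/100$ lie outside $\overline\Omega$.
\end{lemma}

\begin{proof}
Suppose not, and rescale to $x=0$, $r=1$. We get counterexamples $\Omega_i$, with fixed chord-arc constants, for thresholds tending to zero. After passing to a subsequence, $1_{\Omega_i}\to1_S$ in $L^1_{loc}$, $\sigma_i\rightharpoonup\mu$ and $\bar\nu_i\to c$. By \eqref{eq:bump} and the Gauss--Green formula, $\nabla1_S=c\mu$ in $B(0,200)$.

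Let $y$ be a limit point of a sequence $y_i\in\Gamma_i$, for example $y=0$. By the corkscrew conditions, both $S$ and its complement have positive measure in every ball centered at $y$. Hence $c\ne0$, and in $B(0,200)$ the function $1_S$ is a nondecreasing function of $c\cdot Y$. It follows that $S=\{c\cdot Y>0\}$ in that ball, up to a null set. Every limit point $y$ in the ball therefore satisfies $c\cdot y=0$.

For large $i$, the two caps in the statement are thus disjoint from $\Gamma_i$. Each is connected, so it lies in $\Omega_i$ or outside $\overline{\Omega_i}$, and the $L^1$ convergence decides which. Since also $|\bar\nu_i|\to|c|>0$, we have a contradiction.
\end{proof}

For each $W$ choose $X_W\in W$ such that $\alpha_W=\alpha(X_W)$ satisfies $\alpha_W^2\le\fint_W\alpha^2$. Let $A_W$ be an optimal matrix in the definition of $\alpha(X_W)$. Let $x_W\in\Gamma$ be a point nearest to $X_W$, and put
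\[
r_W=\delta(X_W),\qquad\nu_W=\nu_{\phi_{x_W,r_W}},\qquad\eps_W=\eps(x_W,200r_W).
\]
Call $W$ \emph{flat} if $\eps_W\le\eps_0$. In that case let $\hat\nu_W=\nu_W/|\nu_W|$, and let $\pi_W$ be the orthogonal projection onto $\nu_W^\perp$. Fix a smooth function $\psi\ge0$ with $\psi=1$ on $[0,1/2]$ and $\psi=0$ on $[1,\infty)$. Define
\[
\psi_W(y)=r_W^{-n}\,\psi\big(|\pi_W(y-x_W)|/r_W\big),\qquad y\in\Delta(x_W,100r_W),
\]
and $\psi_W=0$ elsewhere on $\Gamma$. By Lemma \ref{lem:flat}, $\psi_W$ is supported in $\Delta(x_W,2r_W)$. Also $\sigma(\psi_W)\approx1$. Let $y_W$ be the barycenter of the measure $\psi_W\sigma$.

The line through $X_W$ parallel to $\nu_W$ meets $\Gamma$ at height at most $r_W/100$ in absolute value, by Lemma \ref{lem:flat}. Hence $\hat\nu_W\cdot(X_W-x_W)\ge0.99\,r_W$. Since $|\hat\nu_W\cdot(y_W-x_W)|\le r_W/100$, we obtain
\begin{equation}\label{eq:positive}
\hat\nu_W\cdot(Y-y_W)\approx r_W\quad\text{for }Y\in B_{X_W}.
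\end{equation}

\begin{lemma}\label{lem:planes}
If $W\sim W'$ are both flat, then $|\nu_W-\nu_{W'}|\lesssim\eps_W$ and $|\hat\nu_W\cdot(y_W-y_{W'})|\lesssim\eps_Wr_W$.
\end{lemma}

\begin{proof}
Normalize so that $r_W=1$, $x_W=0$ and $\hat\nu_W=e_{n+1}$, and write $y=(y',h)$. Then $3/4\le r_{W'}\le5/4$ and $|x_{W'}|\le5/2$. The first estimate follows from \eqref{eq:bump}, and it implies $|\hat\nu_W-\hat\nu_{W'}|\lesssim\eps_W$. Let
\[
g(y')=\psi(|y'|)-r_{W'}^{-n}\,\psi\big(|y'-\pi_Wx_{W'}|/r_{W'}\big).
\]
On $\Delta(0,10)$, which contains the supports of $\psi_W$ and $\psi_{W'}$, we have $g=\psi_W-\psi_{W'}+O(\eps_W)$. The function $g$ is smooth, supported in $\{|y'|\le4\}$, and has integral zero over $\R^n$. Hence $g=\dv_{y'}\Psi$ for some $\Psi\in C_c^\infty(\{|y'|<5\};\R^n)$ with $\|\Psi\|_{C^1}\lesssim1$.

Fix $\zeta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and consider the vector fields
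\[
Z_1=\zeta(h)\,\big(0,\,g(y')\big),\qquad Z_2=\zeta(h)\,\big(-\Psi(y'),\,h\,g(y')\big).
\]
Their divergences are $\zeta'(h)g(y')$ and $h\zeta'(h)g(y')$. By Lemma \ref{lem:flat}, the part of the support of these functions that lies in $\Omega$ is exactly the part where $h>0$. So both have integral zero over $\Omega$, and the Gauss--Green formula gives $\int Z_i\cdot\nu\,d\sigma=0$.

By \eqref{eq:bump}, we may replace $\nu$ by $\nu_W=|\nu_W|e_{n+1}$ in these identities at a cost of $O(\eps_W)$. Since $|\nu_W|\ge\eps_0$, it follows that
\[
\Big|\int(\psi_W-\psi_{W'})\,d\sigma\Big|+\Big|\int h\,(\psi_W-\psi_{W'})\,d\sigma\Big|\lesssim\eps_W .
\]
The heights of the two barycenters therefore differ by $O(\eps_W)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: the local solutions.} Call $W$ \emph{good} if it is flat and $\alpha_W\le\alpha_0$, where $\alpha_0$ is a small structural constant. For a good cube put
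\[
\xi_W=\frac{\nu_W}{A_W\nu_W\cdot\nu_W},\qquad p_W(Y)=\xi_W\cdot(Y-y_W),\qquad v_W=A_W^T\xi_W .
\]
Then $|\xi_W|\approx1$, and the normalization is such that
\begin{equation}\label{eq:unitflux}
v_W\cdot\nu_W=1 .
\end{equation}
Definition \ref{def:alpha} provides a solution $u_W$ in $B_{X_W}$ with
\begin{equation}\label{eq:uW}
\fint_{B_{X_W}}|u_W-p_W|\lesssim\alpha_Wr_W,\qquad
\Big|\fint_{B_{X_W}}(A^T\nabla u_W-v_W)\cdot G\Big|\lesssim\alpha_Wr_W\|\nabla G\|_\infty
\end{equation}
for all $G\in C_c^\infty(B_{X_W})$. By the De Giorgi--Nash estimates, $u_W/r_W$ is bounded and H\"older continuous on the scale $r_W$ in $B(X_W,r_W/3)$, with structural constants. For small $\alpha_0$, \eqref{eq:uW} and \eqref{eq:positive} therefore give $u_W\approx\ell(W)$ in $W^*$. If $W$ is not good, put $u_W\equiv\ell(W)$ and $v_W=0$.

\emph{Step 2: matching.} Set $e_W=C\sum_{W'\sim W}(\eps_{W'}+\alpha_{W'})$. By the choice of $X_W$ and Proposition \ref{prop:weights}(iii),
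\begin{equation}\label{eq:eCarl}
\cC_R(e)\lesssim\|\nu\|_{*,CR}^2+\cC_{CR}(\alpha).
\end{equation}
We claim that \eqref{eq:match} holds and that $|v_W-v_{W'}|\le e_W$ whenever $W\sim W'$. Both claims are trivial if one of the two cubes is not good, since then $e_W\gtrsim1$.

Suppose both are good. For a unit vector $\xi$, let $u$ and $u'$ be optimal solutions in the definitions of $\alpha_W$ and $\alpha_{W'}$. Then $\fint_{4W}|u-u'|\lesssim(\alpha_W+\alpha_{W'})r_W$. By interior estimates, $\fint_{2W}|\nabla(u-u')|\lesssim\alpha_W+\alpha_{W'}$. Testing both fluxes against a fixed smooth bump in $2W$ times a constant vector, we conclude that
\[
|A_W-A_{W'}|\lesssim\alpha_W+\alpha_{W'} .
\]
Together with Lemma \ref{lem:planes}, this bounds $|\xi_W-\xi_{W'}|$ and $|v_W-v_{W'}|$ by $C(\eps_W+\alpha_W+\alpha_{W'})$. Lemma \ref{lem:planes} also bounds
\[
p_W-p_{W'}=(\xi_W-\xi_{W'})\cdot(Y-y_{W'})+\xi_W\cdot(y_{W'}-y_W)
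\]
on $4W$ by the same quantity times $r_W$. The claims now follow from \eqref{eq:uW}. Let $D$ be the gauge given by Lemma \ref{lem:glue}.

\emph{Step 3: the flux.} Let $F$ be regular at $(x,r)$, and let $X_{x,r}\in W_0$. Then
\begin{multline*}
\iint(A^T\nabla D-v_{W_0})\cdot\nabla F\\
=\sum_{W\in\mathcal W(x,r)}\iint\Big[A^T\nabla(D-u_W)+(A^T\nabla u_W-v_W)+(v_W-v_{W_0})\Big]\cdot\chi_W\nabla F .
\end{multline*}
For each $W$, the first term is $O(e_W|W|/r)$ by \eqref{eq:glue}. The second vanishes if $W$ is not good. If $W$ is good, it is $O(\alpha_W|W|/r)$, by \eqref{eq:uW} with $G=\chi_W\nabla F$. The third terms are summed with Lemma \ref{lem:hardy}. By the Cauchy--Schwarz inequality the total is $O(\gamma(x,r)r^n)$. The Gauss--Green formula then gives
\[
\iint A^T\nabla D\cdot\nabla F+\sigma(F)=\int F\,(1-v_{W_0}\cdot\nu)\,d\sigma+O(\gamma(x,r)r^n).
\]
If $W_0$ is not good, then $\gamma(x,r)\gtrsim1$ and the integral on the right is $O(r^n)$. If $W_0$ is good, then by \eqref{eq:unitflux} this integral equals $v_{W_0}\cdot\int F(\nu_{W_0}-\nu)\,d\sigma$, which is $O(\eps(x,Cr)r^n)$ by \eqref{eq:bump}. By Lemma \ref{lem:glue},
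\[
\theta_D(x,r)\lesssim\gamma(x,r)+\eps(x,Cr).
\]

\emph{Step 4: conclusion.} Lemma \ref{lem:hardy}, \eqref{eq:eCarl} and Proposition \ref{prop:weights}(iii) give
\[
\cC_R(\theta_D)\lesssim\|\nu\|_{*,CR}^2+\cC_{CR}(\alpha).
\]
Theorem \ref{thm:char}(1) now yields \eqref{eq:local}; for finite poles see Remark \ref{rem:pole}. Letting $R\to\infty$ and using \eqref{eq:JtoBMO}, we obtain \eqref{eq:global}. Letting $r\to0$ and then $R\to0$, we obtain the $VMO$ statement.
\end{proof}

\section{Optimality and two applications}\label{sec:sharp}

\subsection{Proof of Theorem \ref{thm:sharp}}
We construct a weight on the line by a multiplicative cascade. We then realize it as an elliptic kernel, in the spirit of the Beurling--Ahlfors construction used in \cite{FKP}.

Let $g$ be $1$-periodic, with values $0,1,-1,0$ on the four quarters of $[0,1)$. For an integer $m\ge1$ and small $a>0$, put
\[
w^{(j)}(x)=\prod_{0\le i<j}\big(1+a\,1_{[0,1)}(x)\,g(4^ix)\big),\qquad w=w^{(m)} .
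\]
Since $g$ vanishes on the first and last quarter, at most one factor differs between two adjacent $4$-adic intervals of length $4^{-j}$. The values of $w^{(j)}$ on such intervals thus have ratio $1+O(a)$. Also, $w^{(i+1)}-w^{(i)}$ is bounded by $aw^{(i)}$ and has mean zero on each $4$-adic interval of length $4^{-i}$.

For $t>0$ let $j\in[0,m]$ be such that $4^{-j}$ is nearest to $t$, and let $c(x,t)=w^{(j)}(x)$. Let $f\in C_c^\infty(-1,1)$ and $f_t=t^{-1}f(\cdot/t)$. Summing over $i\ge j$, we get
\begin{equation}\label{eq:cascade}
\Big|w*f_t(x)-c(x,t)\int f\Big|\lesssim_f c(x,t)\,b(x,t),
\end{equation}
where
\[
b(x,t)=\begin{cases}a/t,&t\ge1,\\ a,&4^{-m}\le t<1,\\ a\,1_{\{\dist(x,4^{-m}\Z)\le t\}},&t<4^{-m}.\end{cases}
\]
Fix $\varphi\ge0$ in $C_c^\infty(-1,1)$, even and with integral $1$. On $\R^{n+1}_+$ define
\[
U=t\,(w*\varphi_t)(x_1),\qquad V=\big(w*(x\varphi)_t,\,0,\dots,0,\,w*\varphi_t\big)(x_1).
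\]
Since $\partial_t\varphi_t=-\partial_x(x\varphi)_t$, the field $V$ is divergence free, and its normal trace is $w(x_1)$. Also
\[
P:=\nabla U=\big(w*(\varphi')_t,\,0,\dots,0,\,w*\varphi_t-w*((x\varphi)')_t\big).
\]
By \eqref{eq:cascade}, both $V$ and $P$ equal $c\,(e_{n+1}+O(b))$. Put $Z=V-P$ and
\[
A=I+\frac{Z\otimes P+P\otimes Z}{|P|^2}-\frac{(Z\cdot P)\,P\otimes P}{|P|^4}.
\]
Then $A$ is smooth and symmetric, $A\nabla U=V$, and $|A-I|\lesssim b(x_1,t)$. For $a\le a_0$, with $a_0$ an absolute constant, $A$ is $2$-elliptic. The function $U$ is its Green function with pole at infinity, and $k(x)=w(x_1)$. Integrating $b^2$ gives
\[
\cC(\alpha_\infty)\lesssim ma^2 .
\]
On the other hand, $w=1$ on $(1,2)$, and
\[
\int_0^1w=1,\qquad\int_0^1\log w=\frac m4\log(1-a^2).
\]
Testing on a ball comparable to the cube $(0,2)^n$, and using \eqref{eq:entropy}, we find $\log[k]_{A_\infty}\gtrsim ma^2$ and $\|\log k\|_{BMO}\gtrsim ma^2$. If $m=1$, then also $\|\log k\|_{BMO}\gtrsim a$. For small $N$ take $m=1$ and $a\approx\sqrt N$. Otherwise take $a\approx a_0$ and $m\approx N$. This proves the first assertion.

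The wedge is $\{0<\arg z<\pi/(1-a)\}\times\R^{n-1}$. There $U=\operatorname{Im}z^{1-a}$ and $k=(1-a)|z|^{-a}$. Hence $\|\log k\|_{BMO}\approx a\approx\|\nu\|_{BMO}$. By \eqref{eq:JtoBMO} and \eqref{eq:global}, $\log[k]_{A_\infty}\approx a^2$. \qed

\begin{remark}
Taking $m\approx a^{-2}$ and $a\to0$ shows that the square in the Carleson norm cannot be replaced by a higher power in \eqref{eq:global}. For small $N$, \eqref{eq:global} and the John--Nirenberg inequality give a reverse H\"older inequality for $k$ with exponent $cN^{-1/2}$. The wedge, where $k\notin L^{1/a}_{loc}$, shows that this order is also optimal.
\end{remark}

\subsection{Proof of Corollary \ref{cor:apps}}
(1) The last row of $A$ is $b=A^Te_{n+1}$, and $\varrho(X)^2=\fint_{B_X}|b-\fint_{B_X}b|^2$. Choose $X_W\in W$ with $\varrho(X_W)^2\le\fint_W\varrho^2$, and let $b_W$ be the average of $b$ on $B_{X_W}$. Put
\[
\lambda_W=(b_W\cdot e_{n+1})^{-1},\qquad v_W=\lambda_Wb_W,\qquad e_W=C\sum_{W'\sim W}\varrho(X_{W'}),\qquad D=t\sum_W\chi_W\lambda_W .
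\]
By ellipticity $\lambda_W\approx1$, so $D$ is a gauge. For $W\sim W'$ we have $|\lambda_W-\lambda_{W'}|+|v_W-v_{W'}|\le e_W$. On $W$,
\[
A^T\nabla D=\Big(\sum_{W'}\chi_{W'}\lambda_{W'}\Big)b+t\sum_{W'}(\lambda_{W'}-\lambda_W)A^T\nabla\chi_{W'},
\]
and so $\fint_W|A^T\nabla D-v_W|^2\lesssim e_W^2$. Lemma \ref{lem:hardy} gives
\[
\iint_{T(x,r)}|A^T\nabla D-v_{W_0}|^2\lesssim\gamma(x,r)^2r^{n+1}.
\]
Since $v_{W_0}\cdot e_{n+1}=1$, we have $\iint v_{W_0}\cdot\nabla F=-\sigma(F)$. Hence $\theta_D\lesssim\gamma$. The result follows from Lemma \ref{lem:hardy} and Theorem \ref{thm:char}(1).

(2) Let $D$ be the gauge constructed for $A'$ in the proof of Theorem \ref{thm:char}(2). Put $e_W=\|A-A'\|_{L^\infty(W)}\le\inf_Wa$. By the first estimate in \eqref{eq:glue}, the defects of $D$ for $A$ and for $A'$ differ by at most $C\gamma$. Apply Lemma \ref{lem:hardy} and both parts of Theorem \ref{thm:char}. \qed

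\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix. The question of Bortz, Egert and Saari}

The question raised after the main theorem of \cite{BES} concerns the heat extension of a weight. It has a short direct answer, based on the heat flow identity of \cite{FKP}. In this appendix $\Delta$ is the Laplacian.

\begin{theorem}
Let $w$ be a doubling weight on $\R^n$ and let $h_t=\log e^{t\Delta}w$. Put
\[
N=\sup_{x,r}\ r^{-n}\int_0^{r^2}\int_{B(x,r)}|\nabla h_t|^2\,dy\,dt .
\]
Then $\|\log w\|_{BMO}\le C(\sqrt N+N)$, where $C$ depends only on $n$ and the doubling constant.
\end{theorem}

\begin{proof}
Doubling and interior estimates for the heat equation give $|\nabla h_t|^2\lesssim N/t$; see \cite[Section 3.1]{BES}. For each $s>0$, the measure $|\nabla h_{t+s}|^2dy\,dt$ therefore has parabolic Carleson norm at most $CN$.

Let $f$ be supported in a ball $B$, with $\int f=0$ and $|f|\le|B|^{-1}$. Put $f_t=e^{t\Delta}f$. Since $\partial_th=\Delta h+|\nabla h|^2$,
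\[
\frac d{dt}\int f_t\,h_{t+s}=-2\int\nabla f_t\cdot\nabla h_{t+s}+\int f_t\,|\nabla h_{t+s}|^2 .
\]
By doubling, $h_{t+s}(y)$ grows at most logarithmically in $t$ and $y$. Since $f$ has mean zero, $\int f_th_{t+s}\to0$ as $t\to\infty$.

Let $Sf$ be the parabolic area function of $f_t$ and $f^*$ its parabolic nontangential maximal function. Both have $L^1$ norm at most $C$, because $f$ is an atom. Integrate the identity in $t$. Tent space duality \cite{CMS} for the first term and Carleson's inequality for the second give
\[
\Big|\int f\,h_s\Big|\lesssim\sqrt N\,\|Sf\|_1+N\,\|f^*\|_1\lesssim\sqrt N+N .
\]
Thus $\|h_s\|_{BMO}\lesssim\sqrt N+N$, uniformly in $s$. As $s\to0$ we have $h_s\to\log w$ almost everywhere. The limit is finite on a subset of positive measure of each ball, so the averages of $h_s$ over that ball stay bounded. Fatou's lemma finishes the proof.
\end{proof}

\end{document}
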